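\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf An optimal lower bound on the shear viscosity\\ in anisotropic models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Einstein gravity, anisotropy or momentum relaxation can make $\eta/s$ arbitrarily small. We show that the size of this effect is limited by the equation of state. For homogeneous black branes with scalar, axion and Maxwell matter we prove $4\pi\eta/s\geq(s_0/s)^2$. Here $s_0$ is the entropy density of the Schwarzschild--AdS brane at the same temperature, with cosmological constant set by a lower bound on the scalar potential. The inequality holds at every temperature and chemical potential, and it is optimal at every value of $s/s_0$. For the charged axion-dilaton plasma we also bound $\eta/s$ explicitly in terms of the anisotropy parameter. Finally, the null energy condition gives sharp bounds on the butterfly velocity and on charge and momentum diffusion.
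\end{abstract}

\section{Introduction}

Much of the interest in bounds on transport comes from strongly correlated metals without quasiparticles. Hartnoll proposed that their diffusion constants obey $D\gtrsim v^2/T$ \cite{hartnoll}, and Blake suggested that $v$ is the butterfly velocity \cite{blake}. (We set $\hbar=k_B=1$.) Both proposals are modelled on the Kovtun--Son--Starinets (KSS) bound $\eta/s\geq1/4\pi$ \cite{kss}.

The KSS bound fails already in Einstein gravity. In the anisotropic $\mathcal N=4$ plasma of Ref.~\cite{mt}, the longitudinal viscosity satisfies $4\pi\eta_\parallel/s=1/\ch_H$ \cite{rs}. Here $\ch_H$ is the horizon value of $g_{zz}/g_{xx}$, which grows without limit with the ratio $a/T$ of anisotropy to temperature. Ge \cite{ge} asked whether causality or thermodynamics restricts $\ch_H$ in the charged version of this model \cite{cgs}. He examined the graviton speed near the boundary and the sign of the specific heat, found no stringent constraint, and left open the search for an alternative bound.

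The violation is common to many anisotropic phases \cite{jain1,jain2,critelli}, and it also occurs when broken translations give the graviton a mass \cite{hrs,abp,bp}. Two replacements for the KSS bound are closest to our work. Hartnoll, Ramirez and Santos \cite{hrs} conjectured $\eta/s\gtrsim(T/\Delta)^2$ at low temperature, for an unspecified scale $\Delta$, but faster decay was later found \cite{lxz}. Refs.~\cite{link,inkof} rescale $\eta/s$ by a ratio of conductivities. In holography this gives an identity for the components that transport a conserved momentum, and it does not limit $\eta/s$ itself. We know of no earlier proof of a general lower bound covering both mechanisms.

In this paper we prove such a bound,
\be\label{main}
\frac{\eta}{s}\ \geq\ \frac1{4\pi}\left(\frac{s_0(T)}{s}\right)^2 ,
\ee
where $s_0$ is the entropy density of the reference Schwarzschild--AdS brane defined in Section~2. We also prove that no larger function of $s/s_0$ can stand on the right. For the plasma of Ref.~\cite{ge}, with transverse viscosity $\eta_\perp=s/4\pi$, we obtain at every $a$, $T$ and chemical potential $\mu$
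\be\label{plasma}
\sqrt{\eta_\parallel\eta_\perp}\ \geq\ \frac{\pi}{8}N_c^2T^3,\qquad
\ch_H^3\ \leq\ 1+\frac{3\ln2}{4\pi^2}\frac{a^2}{T^2}.
\ee
The first inequality says that the geometric mean of the two viscosities never falls below the viscosity of the undeformed plasma \cite{pss}. The second is a constraint of the kind sought in Ref.~\cite{ge}.

Section 2 describes the backgrounds. Section 3 treats causality, Section 4 proves (\ref{main}) and (\ref{plasma}), and Section 5 turns to diffusion. The role of the assumptions is discussed in Section 6.

\section{Charged and anisotropic black brane solutions}

Let the boundary have $n=d-1\geq2$ spatial dimensions. We consider
\be\label{action}
S=\frac{1}{16\pi G}\int\!\sqrt{-g}\,\Big(\mathcal R+\frac{nd}{L^2}-V(\phi)-\frac12(\partial\phi)^2-\frac12\sum_{i=1}^nJ_i(\phi)(\partial\chi_i)^2-\frac14Z(\phi)F^2\Big).
\ee
The scalar $\phi$ may have several components, and $J_i,Z\geq0$. We choose $L$ so that $V\geq0$ on the solution. If the potential is constant we take $V=0$, and $L$ is the AdS radius. The Schwarzschild--AdS brane of radius $L$ has entropy density
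\be
s_0(T)=\frac1{4G}\Big(\frac{4\pi LT}{d}\Big)^n .
\ee

The backgrounds have the form
\be
ds^2=d\ell^2-b_t^2dt^2+\sum_ib_i^2dx_i^2,\qquad \chi_i=a_ix_i,\qquad\phi=\phi(\ell),
\ee
where the $b$'s depend only on $\ell$. The Maxwell field is either radial and electric, or a constant magnetic field in one coordinate plane. There is a smooth horizon at $\ell=0$, where $b_t=\kappa\ell+O(\ell^3)$ and $\kappa=2\pi T>0$. A subscript $H$ denotes horizon values. The metric is asymptotically AdS as $\ell\to\infty$, with $b_t/b_i\to1$. Define
\be
K_\nu=\frac{b_\nu'}{b_\nu},\qquad\theta=\sum_iK_i,\qquad K=K_t+\theta,\qquad A=\prod_ib_i,\qquad N=b_tA .
\ee
Then $s=A_H/4G$, and $\Box f=(Nf')'/N=f''+Kf'$ for any function $f(\ell)$.

Let $\varepsilon,p_\ell,p_i$ be the energy density and pressures of the matter, multiplied by $8\pi G$ and excluding the term $nd/L^2$. The Einstein equations give
\begin{align}
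\theta'&=\frac{nd}{2L^2}-\varepsilon-\frac12\Big(\theta^2+\sum_iK_i^2\Big),\label{E1}\\
\theta'&=K_t\theta-\sum_iK_i^2-(\varepsilon+p_\ell),\label{E2}\\
\Box\ln(b_t/b_i)&=\varepsilon+p_i .\label{E3}
\end{align}
For the action (\ref{action}), put $Y_i=J_ia_i^2/2b_i^2$ and $e=Z|F^2|/8$. Then
\be\label{stress}
\varepsilon=\frac{\phi'^2}{4}+\frac V2+\frac12\sum_iY_i+e,\qquad
\varepsilon+p_\ell=\frac{\phi'^2}2,\qquad
\varepsilon+p_i=Y_i+2e\,\xi_i .
\ee
Here $\xi_i=1$ if the field is electric or $x_i$ lies in the magnetic plane, and $\xi_i=0$ otherwise.

\paragraph{The shear mode.}
Choose two spatial coordinates $x,z$, and replace $b_x^2dx^2$ by $b_x^2(dx+\psi(t,\ell)dz)^2$. This mode decouples by Gauss's law and the spatial reflections. The reflections are combined with $\chi_i\to-\chi_i$, and in the magnetic case with charge conjugation. The Kaluza--Klein formula for $\mathcal R$, together with $g^{xx}=b_x^{-2}+\psi^2b_z^{-2}$, gives the quadratic action
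\be
S_2=-\frac1{16\pi G}\int\!\sqrt{-g}\;\frac{b_x^2}{b_z^2}\Big[\frac12(\partial\psi)^2+W\psi^2\Big].
\ee
Here $W=Y_x+2e$ if there is a magnetic plane containing $x$ but not $z$, and $W=Y_x$ otherwise.

Set $h=(b_x/b_z)\psi$ and $\delta=K_x-K_z$. By (\ref{E3}) we have $\delta'+K\delta=p_z-p_x$, so the equation of motion becomes
\be\label{wave}
\Box h=(M^2+\delta^2)h,\qquad M^2=2W+p_z-p_x .
\ee
Explicitly, $M^2=Y_x+Y_z+2e|\xi_x-\xi_z|$. Comparison with (\ref{stress}) gives
\be\label{check}
|p_x-p_z|\leq M^2,\qquad M^2\leq2\varepsilon,\qquad M^2\leq\sum_i(\varepsilon+p_i).
\ee

The viscosity $\eta=\eta_{xzxz}$ is defined by the Kubo formula. Evaluating the conserved flux $N\,{\rm Im}(\bar hh')$ at the horizon gives the standard result \cite{hrs}
\be\label{kubo}
\frac{4\pi\eta}{s}=h_H^2 ,
\ee
where $h$ is the static regular solution of (\ref{wave}) with $h\to1$ at the boundary. If $W=0$, this solution is $h=b_x/b_z$, and we recover the formula of Refs.~\cite{rs,jain2}.

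\paragraph{The axion-dilaton family.}
Our main example has $d=4$, $L=Z=1$, $V=0$, an electric field, and one axion $\chi=az$ with $J=e^{2\alpha\phi}$ and $\phi(\infty)=0$. Ref.~\cite{ge} treats $\alpha=1$, with $G=\pi/2N_c^2$, and the neutral family appears in Ref.~\cite{jain2}. We have $b_x=b_y$, and we write
\[
\beta=1+2\alpha^2,\qquad \ch=b_z^2/b_x^2,\qquad Y=Y_z,\qquad \eta_\parallel=\eta_{xzxz}.
\]
The field equations include $e\propto A^{-2}$ and
\be\label{AD}
\Box\ln b_t=4+\tfrac43e,\quad\Box\ln b_x=4-\tfrac23e,\quad\Box\ln b_z=4-\tfrac23e-Y,\quad\Box\phi=2\alpha Y .
\ee
Regularity at the horizon then gives
\be\label{rel}
(N\delta)'=NY,\qquad\phi=-\alpha\ln\ch,\qquad Y=\frac{a^2}{2b_x^2\ch^\beta}.
\ee
Since $Y\to0$ at the boundary, $Y$ attains a maximum, possibly at the horizon. At that point $0\geq\Box\ln Y=2\beta Y-8+\frac43e$. Hence, everywhere,
\be\label{Ymax}
Y\leq4/\beta .
\ee

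\section{Causality}

The expansion near the boundary used in Ref.~\cite{ge} does not probe the horizon. We use instead the butterfly velocities, which are given by \cite{blake,ggp,jahnke}
\be\label{vb}
v_i^2=\frac{\kappa^2}{b_{iH}^2\,m^2},\qquad m^2=\theta'(0).
\ee
In this section the only assumption on the matter is the null energy condition, $\varepsilon+p_\ell\geq0$ and $\varepsilon+p_i\geq0$. By (\ref{E2}), $\theta/b_t$ is non-increasing. It is positive near the boundary, so $\theta>0$ for $\ell>0$ and $m^2>0$.

Suppose that $k\geq1$ spatial directions share the scale factor $b_x$. Let
\be\label{cq}
c=b_t/b_x,\qquad q=c'/c=K_t-K_x .
\ee
By (\ref{E3}), $Nq$ is non-decreasing from its horizon value $\kappa A_H$. Thus $q>0$, and $c$ increases from $0$ to $1$.

The function $X=c^2q/\theta$ equals $v_x^2$ at the horizon and vanishes at the boundary. Equations (\ref{E2}) and (\ref{E3}) give
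\be
\frac{X'}{X}=-2K_x-\theta+\frac{\sum_iK_i^2}{\theta}+\frac{\varepsilon+p_x}{q}+\frac{\varepsilon+p_\ell}{\theta}\ \geq\ -\Big(1+\frac1k\Big)\theta ,
\ee
where we used $\sum_iK_i^2\geq kK_x^2\geq2K_x\theta-\theta^2/k$. Therefore $X'\geq-\frac{k+1}{2k}(c^2)'$, and integration yields
\be\label{vbound}
v_x^2\leq\frac{k+1}{2k}.
\ee
For $k=n$ this is Mezei's bound for isotropic branes \cite{mezei}. Anisotropic branes are known to exceed that bound, and the value $3/4$ for $k=2$ was previously observed in scaling geometries \cite{ggp,gjnp}. Equation (\ref{vbound}) holds for the full geometry at any temperature.

When $W=0$, equations (\ref{kubo}) and (\ref{vb}) give $4\pi\eta/s=v_z^2/v_x^2$, and so
\be\label{etav}
\frac{\eta}{s}\geq\frac{k}{k+1}\,\frac{v_z^2}{2\pi}.
\ee
In the axion-dilaton plasma this reads $\eta_\parallel/s\geq v_z^2/3\pi$. Thus $\eta_\parallel/s$ can be small only if chaos spreads slowly along $z$.

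\section{Thermodynamic constraints}

Our main result uses only (\ref{E1}), (\ref{E3}), (\ref{wave}) and (\ref{kubo}). It therefore applies to any matter with a decoupled shear mode of this form.

\medskip\noindent
\emph{Suppose that, for some constant $\gamma>0$,
\be\label{hyp}
|p_x-p_z|\ \leq\ M^2\ \leq\ \gamma\,\min\Big\{d\,\varepsilon,\ \sum_i(\varepsilon+p_i)\Big\}
\ee
everywhere outside the horizon. Then
\be\label{thm}
\Big(\frac{s_0}{s}\Big)^{2\gamma}\leq\frac{4\pi\eta}{s}\leq1 .
\ee
The lower bound is attained only by the Schwarzschild--AdS metric of radius $L$.}
\medskip

By (\ref{check}), every background of Section 2 satisfies (\ref{hyp}) with $\gamma=1$, which gives (\ref{main}). For the $\mathcal N=4$ plasma $s_0=\pi^2N_c^2T^3/2$, and (\ref{main}) is the first inequality in (\ref{plasma}).

The idea of the proof is to absorb the shear mode into the area $A$ and to compare the result with the Schwarzschild--AdS solution. There are three steps.

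First, since $M^2+\delta^2\geq0$, the regular solution $h$ is positive and non-decreasing. This proves the upper bound in (\ref{thm}). Let $f=h'/h$ and $f_\pm=f\pm\delta$. Equation (\ref{wave}) and the equation for $\delta$ become
\be\label{ric}
f'+Kf=M^2-f_+f_-,\qquad f_\pm'+(K+f_\mp)f_\pm=M^2\pm(p_z-p_x)\geq0 .
\ee
Thus $Nf_\pm\exp\int_0^\ell f_\mp$ is non-decreasing, and it vanishes at the horizon. It follows that $f_\pm\geq0$. With $w=f/\gamma\geq0$ we obtain
\be\label{w}
w'+Kw\leq M^2/\gamma .
\ee

Second, define
\be
R=\big(Ah^{1/\gamma}\big)^{1/n},\qquad C=\frac{b_t}{R},\qquad\hat q=\frac{C'}{C}=K_t-\frac{\theta+w}{n}.
\ee
By (\ref{E3}), (\ref{w}) and (\ref{hyp}),
\be
(N\hat q)'\geq\frac Nn\Big[\sum_i(\varepsilon+p_i)-\frac{M^2}\gamma\Big]\geq0 ,
\ee
so $N\hat q\geq\kappa A_H$. Now $C'=N\hat q/(AR)$, and $C$ runs from $0$ to $1$. Hence
\be\label{flux}
1\geq\kappa A_H\int_0^\infty\frac{d\ell}{AR}.
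\ee

Third, we limit the growth of $AR$. Let $U=(\ln AR)'=(d\,\theta+w)/n$, and note that $K=\hat q+U$. Using $\sum_iK_i^2\geq\theta^2/n$ in (\ref{E1}), and then (\ref{w}), we find
\begin{align}
U'&\leq\frac{d^2}{2L^2}-\frac dn\,\varepsilon-\frac12\Big(U-\frac wn\Big)^2+\frac{M^2}{n\gamma}-\frac{(\hat q+U)w}{n}\nonumber\\
&=\frac{d^2}{2L^2}-\frac{U^2}2-\frac1n\Big(d\,\varepsilon-\frac{M^2}\gamma\Big)-\frac{w^2}{2n^2}-\frac{\hat q\,w}{n}.\label{U}
\end{align}
None of the last three terms is positive. Since $U(0)=0$, comparison with the Riccati equation $U'=(d^2/L^2-U^2)/2$ gives
\be
U\leq\frac dL\tanh\frac{d\,\ell}{2L},\qquad AR\leq A_HR_H\cosh^2\frac{d\,\ell}{2L}.
\ee
Substitution in (\ref{flux}) yields $R_H\geq2\kappa L/d=4\pi LT/d$. This says $h_H^{1/\gamma}\geq s_0/s$, which is the lower bound in (\ref{thm}).

Equality requires $w=\varepsilon=0$, equal $K_i$ and constant $N\hat q$. These conditions give $b_i\propto\cosh^{2/d}(d\,\ell/2L)$ and $C=\tanh(d\,\ell/2L)$, which is the Schwarzschild--AdS metric. This completes the proof.

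Thermodynamic stability now limits how fast $\eta/s$ can fall. Suppose the specific heat is positive for $T\leq T_1$, and that (\ref{hyp}) holds there with fixed $L$ and $\gamma$. Then $s(T)\leq s(T_1)$, and therefore
\be
\frac{4\pi\eta}{s}\geq\Big(\frac{s_0(T_1)}{s(T_1)}\Big)^{2\gamma}\Big(\frac T{T_1}\Big)^{2\gamma n}.
\ee
In particular, $\eta/s$ cannot vanish exponentially at low temperature.

\paragraph{Optimality.}
Consider a neutral solution of the axion-dilaton family. By (\ref{AD}) and (\ref{Ymax}),
\[
N''=(16-Y)N\geq\lambda^2N,\qquad\lambda^2=16-4/\beta .
\]
Sturm comparison gives $N\geq\kappa A_H\sinh(\lambda\ell)/\lambda$. Here $q=\kappa A_H/N$, so
\[
c=\exp\Big(-\int_\ell^\infty q\Big)\geq\tanh\frac{\lambda\ell}2 .
\]
Letting $\ell\to0$ gives $\kappa/b_{xH}\geq\lambda/2$. Since $4\pi\eta_\parallel s/s_0^2=(b_{xH}/\pi T)^6$, we conclude that
\be\label{two}
1\leq\frac{4\pi\eta_\parallel}{s}\Big(\frac{s}{s_0}\Big)^2\leq\Big(1-\frac1{4\beta}\Big)^{-3}.
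\ee
For the $\mathcal N=4$ plasma the upper limit is $(12/11)^3<1.3$. At $\mu=0$ the equation of state therefore fixes $\eta_\parallel$ to within $30\%$ for all $a/T$.

The upper limit tends to $1$ as $\alpha\to\infty$. To prove that (\ref{main}) is optimal, it remains to show that every $s/s_0>1$ occurs for every $\alpha$. Fix $Y_H\in[0,4/\beta)$ and solve
\be
N''=(16-Y)N,\qquad P'=(4-\beta Y)N,\qquad Y'=-2PY/N,
\ee
with $N(0)=P(0)=0$, $N'(0)=1$ and $Y(0)=Y_H$. A regular local solution exists because $P/N=O(\ell)$, which makes $Y\mapsto Y_H\exp(-2\int_0^\ell P/N)$ a contraction on a short interval. While $Y\leq Y_H$ we have $P>0$, so $Y$ is non-increasing and the solution extends to all $\ell$. Moreover $N/\sinh4\ell$ is non-increasing, which gives
\be\label{decay}
\frac PN\geq\frac{4-\beta Y_H}{4}\tanh2\ell,\qquad Y\leq Y_H(\cosh2\ell)^{-(4-\beta Y_H)/4}.
\ee

We reconstruct the fields from
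\be
K_x=\frac4N\int_0^\ell N,\qquad\delta=\frac1N\int_0^\ell NY,\qquad K_t=K_x+\frac1N,\qquad\phi'=2\alpha\delta .
\ee
Then $K=N'/N$ and $P/N=K_x-\beta\delta$. The second identity implies $Y\propto e^{2\alpha\phi}/b_z^2$, which fixes $a$, and equations (\ref{AD}) hold with $e=0$. By the Bianchi identity, the residual of the remaining Einstein equation is a constant times $N^{-2}$. It is bounded at the horizon, so it vanishes.

Both $\delta$ and $1/N$ decay exponentially, locally uniformly in $Y_H$, and $K_x\to1$. After rescaling $t$ and $z$ and shifting $\phi$, we therefore have an asymptotically AdS black brane. By dominated convergence, $b_{xH}/T$ and $\ln\ch_H=2\int_0^\infty\delta\,d\ell$ are continuous in $Y_H$.

At $Y_H=0$ we have $s=s_0$. As $Y_H\to4/\beta$, the solution converges on bounded intervals to the one with constant $Y$, for which $\delta$ tends to a positive constant. Fatou's lemma then gives $\ch_H\to\infty$, and $s/s_0\geq\ch_H^{1/2}$ diverges by (\ref{main}). So every value $s/s_0>1$ is attained. \emph{At each such value, the infimum of $4\pi\eta/s$ over the theories (\ref{action}) with $d=4$ is exactly $(s_0/s)^2$.}

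The same solutions show that (\ref{vbound}) and (\ref{etav}) are sharp for $k=2$. For $\alpha=0$ we have $\kappa^2/b_{xH}^2\geq3$, and (\ref{E1}) gives $m^2=6-Y_H/2$. Hence $v_x^2\to3/4$ as $Y_H\to4$.

\paragraph{An explicit constraint on $\ch_H$.}
In the axion-dilaton family one can also bound $\ch_H$ in terms of $a/T$ alone. \emph{For every $\alpha$, $a$, $T$ and $\mu$,
\be\label{explicit}
\frac{4\pi\eta_\parallel}{s}\ \geq\ \Big(1+\beta\frac{\Delta^2}{T^2}\Big)^{-1/\beta}\ \geq\ \frac{T^2}{T^2+\Delta^2},\qquad\Delta=\frac{\sqrt{\ln2}}{2\pi}\,a .
\ee}
The second inequality is Bernoulli's. To prove the first, use $c$ and $q$ from (\ref{cq}), and let a dot denote $d/d\ln c=q^{-1}d/d\ell$. Define the non-negative functions
\be
Q=Nq,\qquad\Theta=\theta/q,\qquad\sigma=\delta/q,\qquad u=2e/q^2 .
\ee
In this family
\begin{gather*}
K_x=\tfrac13(\theta+\delta),\qquad \sum_iK_i^2=\tfrac13(\theta^2+2\delta^2),\qquad \varepsilon+p_\ell=(\beta-1)\delta^2,\\
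q'=-Kq+2e,\qquad e'=-2\theta e .
\end{gather*}
Together with (\ref{E2}), these relations give $\dot Q=uQ$ and
\be\label{flow}
\dot\Theta=2\Theta+\tfrac43\Theta^2+\tfrac23\sigma\Theta-(\beta-\tfrac13)\sigma^2-u\Theta,\qquad
\dot u=u\big(2+\tfrac23\Theta+\tfrac23\sigma-2u\big).
\ee

The function $Q(u-1)+Q_H$ vanishes at the horizon, and its dot derivative is at least $Qu(1-u)$. It can be negative only where $u<1$, and there it is non-decreasing. So it is never negative, that is, $1-Q_H/Q\leq u$.

Next, (\ref{AD}), (\ref{rel}) and (\ref{Ymax}) give
\[
[N(\theta+q)]'=N(12-Y)\geq(3\beta-1)(N\delta)' .
\]
Integrating from the horizon and dividing by $Q$, we obtain
\be\label{sig}
(3\beta-1)\sigma\leq\Theta+1-Q_H/Q\leq\Theta+u .
\ee
In particular $\sigma\leq(\Theta+u)/2$. For $\Xi=\Theta-u$, equations (\ref{flow}) and (\ref{sig}) now imply
\begin{align}
\dot\Xi-2\Xi-\tfrac43\Xi^2&=\tfrac23\sigma\Theta-(\beta-\tfrac13)\sigma^2-\tfrac23\sigma u+u\Theta+\tfrac23u^2\nonumber\\
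&\geq\tfrac13\sigma\Theta+u\big(\Theta+\tfrac23u-\sigma\big)\geq0 .
\end{align}
The positive function $\Phi=(b_tq)^{4/3}$ obeys $\dot\Phi=-\frac43\Xi\Phi$, so
\be
\frac{d^2\Phi}{d(c^2)^2}=-\frac{\Phi}{3c^4}\big(\dot\Xi-2\Xi-\tfrac43\Xi^2\big)\leq0 .
\ee
Since $\Phi=\kappa^{4/3}$ at $c=0$, concavity gives $(b_tq)^2\geq\kappa^2(1-c^2)^{3/2}$.

Finally, (\ref{rel}) implies $\Box\ch^\beta\geq\beta\ch^\beta\,\Box\ln\ch=-\beta a^2/b_x^2$. Because $Q$ is non-decreasing, $\int_\ell^\infty d\ell'/N\leq-(\ln c)/Q$. Integrating twice and exchanging the order of integration, we find
\begin{align}
\ch_H^\beta-1&\leq\beta a^2\int_0^\infty d\ell\,\frac N{b_x^2}\int_\ell^\infty\frac{d\ell'}{N}
\leq\beta a^2\int_0^1\frac{-c\ln c}{(b_tq)^2}\,dc\nonumber\\
&\leq\frac{\beta a^2}{\kappa^2}\int_0^1\frac{-c\ln c}{(1-c^2)^{3/2}}\,dc=\frac{\beta a^2\ln2}{\kappa^2}.
\end{align}
This proves (\ref{explicit}). For $\beta=3$ it is the second inequality in (\ref{plasma}).

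At $\mu=0$ the bound agrees to order $a^2$ with the small-anisotropy solution of Ref.~\cite{mt}, so the constant $\ln2$ cannot be reduced. Its power at large $a/T$ is also exact. Indeed, at $\mu=0$, equations (\ref{rel}) and (\ref{Ymax}) and the inequality $\kappa/b_{xH}\geq\lambda/2$ give
\be
\ch_H^\beta\geq\frac{4\beta-1}{32\pi^2}\frac{a^2}{T^2}.
\ee

\section{Diffusion bounds}

Ref.~\cite{ge} compared the diffusion constants with a fixed velocity in a high-temperature expansion. In terms of the butterfly velocity, lower bounds can be proved at all temperatures.

Suppose first that $\varepsilon+p_x=0$, as in the neutral axion-dilaton plasma. Then $W=0$, and the $x$ momentum is conserved with susceptibility $sT$. It diffuses along $z$ with $D_p=\eta/sT$, and (\ref{etav}) gives
\be
D_p\geq\frac{k}{k+1}\,\frac{v_z^2}{2\pi T}.
\ee

Next consider charge diffusion, with constant $Z$ and no background Maxwell field. The Einstein relation gives \cite{il,rs}
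\be
D_{c,i}=\frac{1}{b_{iH}^2}\int_0^\infty\frac{A_H}{A}\,dr,\qquad dr=b_t\,d\ell,
\ee
with $r=0$ at the horizon. Equation (\ref{E2}) and the null energy condition imply
\[
\frac{d}{dr}\Big(\frac\theta{b_t}\Big)\leq-\frac1n\Big(\frac\theta{b_t}\Big)^2 .
\]
This is the Raychaudhuri inequality, and it says that $A^{1/n}$ is concave in $r$. At the horizon $d\ln A/dr=m^2/\kappa$, so $A\leq A_H(1+m^2r/n\kappa)^n$. Integrating and using (\ref{vb}), we obtain for every direction $i$
\be\label{Dc}
D_{c,i}\geq\frac{d-1}{d-2}\,\frac{v_i^2}{2\pi T}.
\ee
The Schwarzschild--AdS brane saturates this inequality.

Relations of this form were computed for scaling geometries in Refs.~\cite{blake,inkof}. The bounds above require no scaling regime. For the plasma of Ref.~\cite{ge} at $\mu=0$ they give $D_p\geq v_z^2/3\pi T$ and $D_{c,i}\geq3v_i^2/4\pi T$ for all $a/T$. Homogeneity matters here, since bounds like (\ref{Dc}) fail in striped backgrounds \cite{ls}.

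\section{Discussion}

Ref.~\cite{ge} attributes the violation of the KSS bound to the departure of the shear equation from the massless Klein--Gordon equation. Under (\ref{hyp}) this criterion is exact: $h$ is constant if $M^2\equiv0$, and $h_H<1$ otherwise. The sign condition in (\ref{hyp}) is needed for this conclusion. If $W=0$ and $p_z<p_x$, then (\ref{E3}) gives $b_{xH}>b_{zH}$, and $\eta/s$ exceeds $1/4\pi$.

We can also see why the specific-heat condition of Ref.~\cite{ge} gave no constraint. In the present notation it reads $Y_H<12$, whereas (\ref{Ymax}) shows that every regular solution already has $Y_H\leq4/3$. The effective constraint comes from the energy density of the matter. The matter that suppresses $h_H$ also raises the horizon area at fixed temperature, and (\ref{U}) compares the two effects.

A consequence of (\ref{thm}) is $s\geq s_0$. The analogous temperature bound for spherically symmetric black holes was derived in Ref.~\cite{gpp}, and $s\geq s_0$ was recently argued for planar-symmetric ones in Ref.~\cite{lly}. Equation (\ref{thm}) allows anisotropy and strengthens this to $s/s_0\geq(4\pi\eta/s)^{-1/2\gamma}$.

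Particular kinds of matter allow a smaller $\gamma$, and hence a stronger bound. Isotropic axions, including Q-lattices, allow $\gamma=2/n$. For the five-dimensional magnetic brane \cite{critelli} one may take $\gamma=1/2$. The longitudinal viscosity itself then obeys $\eta_\parallel\geq s_0/4\pi$ at every field strength. For arbitrary matter with $W=0$ and $p_z\geq p_x$, the dominant energy condition implies (\ref{hyp}) with $\gamma=1$.

As a check on the massive case, take the neutral linear axion model in $d=3$ at its self-dual temperature. There $s_0/s=4/9$, and the exact value $4\pi\eta/s\approx0.325$ \cite{hrs} lies above our bound $16/81\approx0.198$.

The choice of $L$ cannot be ignored. An isotropic flow to an infrared fixed point has $\eta/s=1/4\pi$, but at low temperature its entropy lies below that of the ultraviolet theory. In such a case $s_0$ must be computed from the lower bound of the potential. If the potential is unbounded below, (\ref{thm}) still applies to each solution, but $L$ may then depend on temperature.

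Finally, (\ref{explicit}) proves the conjecture of Ref.~\cite{hrs} for the charged axion-dilaton family and identifies its scale $\Delta$. It has the form, involving $T^2+\Delta^2$, that was suggested there for all temperatures. We do not claim the $T^2$ law beyond this family. It is false in general \cite{lxz}, and for isotropic axions with an ${\rm AdS}_2$ throat (\ref{thm}) gives only $\eta/s\gtrsim T^4$.

\section{Summary}

No positive constant bounds $\eta/s$ from below in anisotropic Einstein gravity, but the equation of state does. We proved $4\pi\eta/s\geq(s_0/s)^2$ for violations caused by anisotropy, by a graviton mass, or by both, and we showed that this function is optimal. For the charged anisotropic $\mathcal N=4$ plasma we bounded $\ch_H$ explicitly in terms of $a/T$. The null energy condition also gave sharp bounds on the butterfly velocity and, at zero density, on charge and momentum diffusion.

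These results concern classical two-derivative gravity, homogeneous diagonal metrics and a decoupled shear mode. Whether (\ref{main}) survives for inhomogeneous horizons, or when the shear mode mixes with other fields, remains open.

\end{document}
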